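# Positive speed in the quenched Edwards–Wilkinson model by counting subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dondl and Scheutzow proved that an interface driven through random obstacles with exponential tails has positive mean speed when the driving force $F$ is large. We give a one-page proof, with the better bound $F-O(\log F)$. Sampled at unit spacing and rounded, the interface is encoded by an increasing sequence of integers. One binomial coefficient and Jensen's inequality then bound the mean obstacle force. The method also gives almost sure positive speed, and positive mean speed for the continuum equation in every dimension.

## 1. Introduction

Let $f_{ij}$, $i,j\in\mathbb Z$, be i.i.d. nonnegative random variables with $\mathbf E e^{\lambda f_{00}}=\beta<\infty$ for some $\lambda>0$. Let $\phi\in C^1(\mathbb R^2)$ satisfy $0\le\phi\le1$ and $\operatorname{supp}\phi\subset[-\delta,\delta]^2$, where $\delta<1/2$. Put
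$$f(x,y)=\sum_{i,j}f_{ij}\,\phi(x-i,\,y-j-\tfrac12).$$
For $F\ge0$, let $u$ solve
$$u_t=u_{xx}-f(x,u)+F,\qquad u(\cdot,0)=0. \tag{1}$$

Solutions are classical and bounded on bounded time intervals. Like [2], we use two standard facts about (1), whose proofs are recalled in the appendix:

- the **comparison principle**;
- **stationarity**: the joint law of the obstacles and $u$ is invariant under integer shifts of $x$.

Throughout, write
$$K=\frac1\lambda\log\big(e\beta(F+3)\big).$$

**Theorem 1.** *For all $F\ge0$ and $t>0$,*
$$\frac1t\,\mathbf E\int_0^1u(x,t)\,dx\ \ge\ V(F):=(F-2\delta K)^+ .$$
*The function $V$ is non-decreasing, depends only on $\lambda,\beta,\delta$, and satisfies $V(F)/F\to1$ as $F\to\infty$.*

This is the main theorem of Dondl and Scheutzow [2, Theorem 1.1], under the same hypotheses and with a larger $V$.

### Previous results

Coville, Dirr and Luckhaus [1] proved that there is no nonnegative stationary solution for large $F$. Dondl and Scheutzow [2] proved positive mean speed, with a lower bound asymptotic to $\frac{1-2\delta}{4(1+\delta)}F$. Their proof uses:

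- a modified equation, with the force switched off in the obstacle columns;
- two estimates adapted from [1], for a discrete Laplacian and for the change of slope across a column;
- an exponential moment bound for maximal averages of obstacle strengths;
- a supermartingale summed over lattice paths, and the ergodic theorem.

In [3], the same authors used a supermartingale to obtain the bound $F-\lambda^{-1}\log F-C$ for a spatially discrete model on $\mathbb Z^d$. Bodineau and Teixeira [4] proved almost sure positive speed for fully discrete dynamics by renormalization. Neither result covers (1). I know of no other proof for (1) than that of [2]; see also the recent overview in [5, §2.2].

### What is new

The main contribution is the proof in Section 2, which needs none of the ingredients listed above. It rests on two observations.

1. It suffices to bound the mean obstacle force at each fixed $x$. So we sample $u$ on $x+\mathbb Z$ and integrate over $x$ only at the end. Each sample meets at most one obstacle, however steep the interface is. The passage of the interface through a column never has to be analysed.
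2. The bounds $0\le u\le Ft$ and $u_{xx}\ge-F$ alone confine $n$ rounded samples to a *deterministic* set of $O((e(F+3))^n)$ sequences.

Summing over lattice paths described by their second differences is an idea from [1, 2, 3]. The lower bound on the Laplacian also appears in [2, 3], for auxiliary purposes. Our use of Jensen's inequality is the standard one for expected maxima [6, §2.5].

The method also answers two questions raised in [2, §§3.2 and 4]; compare the conclusions of [3]. To my knowledge both answers are new. Neither is needed for Theorem 1.

**Theorem 2.** *Almost surely, for every $x\in\mathbb R$,*
$$\liminf_{t\to\infty}\frac{u(x,t)}t\ \ge\ F-\frac{2\delta}\lambda\log\big(10\beta(F+3)\big).$$

**Theorem 3.** *Consider the same model with $x\in\mathbb R^d$, $i\in\mathbb Z^d$, $\operatorname{supp}\phi\subset[-\delta,\delta]^{d+1}$, and $\Delta u$ in place of $u_{xx}$. There is a constant $C_d$, depending only on $d$, such that for all $F\ge0$ and $t>0$,*
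$$\frac1t\,\mathbf E\int_{[0,1]^d}u(x,t)\,dx\ \ge\ F-\frac1\lambda\log\big(C_d\,\beta(F+1)\big).$$

## 2. Proof of Theorem 1

The obstacle $(i,j)$ is supported in $[i-\delta,i+\delta]\times(j,j+1)$. Hence $f(\cdot,0)=0$, and
$$0\le f(x+i,y)\le \mathbf 1_{\{|x|\le\delta\}}\,f_{i,\lfloor y\rfloor}\qquad(|x|\le\tfrac12,\ i\in\mathbb Z). \tag{2}$$

**Step 1: the interface is semiconvex.** Comparison with the subsolution $0$ and the supersolution $Ft$ gives $0\le u\le Ft$. For $s>0$, the solution $u(x,t+s)$ starts above $u$, so it stays above $u$. Thus $u_t\ge0$, and $u_{xx}=u_t+f-F\ge-F$. By Taylor's formula,
$$u(x+h,t)\ge u(x,t)+h\,u_x(x,t)-Fh^2/2. \tag{3}$$
Taking $h=\pm1$ gives
$$u(x+1,t)-2u(x,t)+u(x-1,t)\ge-F,\qquad |u_x(x,t)|\le Ft+F/2. \tag{4}$$

**Step 2: there are few semiconvex sequences.** Let $m=\lceil F\rceil+2$, so that $m<F+3$. For integers $H,G\ge0$, let $\mathcal A_n(H,G)$ be the set of integer sequences $(a_0,\dots,a_n)$ with
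$$0\le a_0\le H,\qquad |a_i-a_{i-1}|\le G,\qquad a_{i+1}-2a_i+a_{i-1}>-m .$$
For such a sequence, the integers
$$b_i=a_i-a_{i-1}+mi,\qquad 1\le i\le n,$$
are strictly increasing and lie in $(-G,\,mn+G]$. The sequence is determined by $a_0$ and the set $\{b_1,\dots,b_n\}$. Since $\binom Nn\le(eN/n)^n$,
$$|\mathcal A_n(H,G)|\le(H+1)\binom{mn+2G}{n}\le(H+1)\,e^{2G/m}\,(em)^n. \tag{5}$$

**Step 3: the mean obstacle force is at most $K$.** Fix $t>0$ and $|x|\le\frac12$. Put $H=\lfloor Ft\rfloor$ and
$$X_i=\lfloor u(x+i,t)\rfloor\in\{0,\dots,H\}.$$
Rounding changes a second difference by less than $2$. So (4) gives $(X_0,\dots,X_n)\in\mathcal A:=\mathcal A_n(H,H)$.

By stationarity, the variables $f_{i,X_i}$ all have the same law. Apply Jensen's inequality, then bound the term belonging to $X$ by the sum over all of $\mathcal A$:
$$\exp\big(n\lambda\,\mathbf E f_{0,X_0}\big)\le\mathbf E\exp\Big(\lambda\sum_{i=1}^n f_{i,X_i}\Big)\le\sum_{a\in\mathcal A}\mathbf E\exp\Big(\lambda\sum_{i=1}^n f_{i,a_i}\Big)=|\mathcal A|\,\beta^n .$$
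The equality holds by independence, because each $a$ is deterministic. Insert (5), take $n$-th roots and let $n\to\infty$. This gives
$$\mathbf E f_{0,X_0}\le\lambda^{-1}\log(em\beta)\le K.$$
The function $x\mapsto\mathbf E f(x,u(x,t))$ is $1$-periodic, so (2) yields
$$\int_0^1\mathbf E f(x,u(x,t))\,dx\le2\delta K\qquad\text{for every }t>0. \tag{6}$$

**Step 4: average the equation.** Integrating (1) over $[0,1]\times[0,t]$ gives
$$\int_0^1u(x,t)\,dx=Ft+\int_0^t\big(u_x(1,s)-u_x(0,s)\big)\,ds-\int_0^t\!\!\int_0^1f(x,u(x,s))\,dx\,ds .$$
The two slopes are bounded by (4) and have the same law, so they cancel in expectation. Now (6) and $u\ge0$ give $\mathbf E\int_0^1u(x,t)\,dx\ge V(F)\,t$.

Finally, $V$ is convex and nonnegative with $V(0)=0$, so it is non-decreasing. Since $K=O(\log F)$, we have $V(F)/F\to1$. ∎

## 3. Two remarks on Theorem 1

**The explicit bound of [2] follows too.** Remark 1.2 of [2] gives the speed
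$$V_{\rm DS}(F)=\frac1{4(1+\delta)}\sup_{\mu>\tilde\lambda}\frac1\mu\Big(\tilde\lambda\big((1-2\delta)F-2\big)-\log p(\tilde\lambda,\mu)-\log\tilde\beta\Big).$$
By the definitions there,
$$p\ge(1-e^{-\tilde\lambda})^{-1}\ge\max(1,1/\tilde\lambda),\qquad \log\tilde\beta\ge\tilde\lambda+\frac{180\tilde\lambda}\lambda\log\beta,$$
and $\tilde\beta$ is finite only if $\tilde\lambda<\lambda/180$. Therefore
$$V_{\rm DS}(F)\le\frac14\Big(F-3-\frac2\lambda\log\frac{2\beta}\lambda\Big)^+.$$
The inequality $\log(ez)\le z$, with $z=\lambda(F+3)/2$, gives $K\le\frac{F+3}2+\frac1\lambda\log\frac{2\beta}\lambda$. Hence $V(F)\ge(F-K)^+\ge2V_{\rm DS}(F)$ for every $F\ge0$.

**Independence within a column is not used.** The proof needs only that the columns $(f_{ij})_{j\in\mathbb Z}$ are i.i.d. in $i$ and that $\sup_j\mathbf E e^{\lambda f_{0j}}\le\beta$.

## 4. Almost sure speed: proof of Theorem 2

Let $p_\tau$ be the heat kernel and put $g(y,s)=f(y,u(y,s))$. In this section and the next we use Duhamel's formula (see the appendix):
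$$u(x,t)=Ft-\int_0^t\!\!\int p_{t-s}(x-y)\,g(y,s)\,dy\,ds. \tag{7}$$

We may assume $F>0$. Taking $h=u_x/F$ in (3) and using $0\le u\le Ft$ gives $|u_x(x,t)|\le F\sqrt{2t}$. For integers $n\ge0$ and $k\ge1$, define
$$S_{n,k}=\max\Big\{\sum_{i=-n}^nf_{i,a_{n+i}}\ :\ a\in\mathcal A_{2n}\big(\lfloor Fk\rfloor,\lceil F\sqrt{2k}\,\rceil\big)\Big\}.$$
For $|y|\le\frac12$ and $0<s\le k$, the sequence $a_{n+i}=\lfloor u(y+i,s)\rfloor$, $|i|\le n$, belongs to this set. Summing (2) over $i$ and integrating over $y$, we get
$$\int_{-n-1/2}^{n+1/2}g(y,s)\,dy\le2\delta S_{n,k}\qquad(0<s\le k). \tag{8}$$

Since $2\lceil F\sqrt{2k}\,\rceil/m\le\sqrt{8k}+1$, the count (5) gives
$$\mathbf E e^{\lambda S_{n,k}}\le(Fk+1)\,e^{\sqrt{8k}}\,(em\beta)^{2n+1}.$$
Because $m<F+3$, the random variable
$$Z=\sum_{n\ge0,\ k\ge1}k^{-3}\exp\big(\lambda S_{n,k}-(2n+1)\lambda K-\sqrt{8k}\big)$$
has finite mean. On the almost sure event $\{Z<\infty\}$ we therefore have, for all $n$ and $k$,
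$$S_{n,k}\le(2n+1)K+\lambda^{-1}\big(\sqrt{8k}+3\log k+\log Z\big).$$

Work on this event and fix any $x$. For $r,s>0$, use (8) with $n=\lceil|x|+r\rceil$ and $k=\lceil s\rceil$. This gives
$$\int_{x-r}^{x+r}g(y,s)\,dy\le2\delta\big(2rK+R(s)\big),\qquad R(s)=\lambda^{-1}\sqrt{8s}+C\log(2+s),$$
where $C$ is random and finite and does not depend on $r$ or $s$.

Multiply by $-p_\tau'(r)\ge0$ and integrate over $r>0$. Since $\int_0^\infty-2r\,p_\tau'(r)\,dr=1$ and $p_\tau(0)=(4\pi\tau)^{-1/2}$, we obtain
$$\int p_\tau(x-y)\,g(y,s)\,dy\le2\delta\Big(K+\frac{R(s)}{\sqrt{4\pi\tau}}\Big).$$
Insert this in (7) and use $\int_0^t\sqrt{s/(t-s)}\,ds=\pi t/2$. As $t\to\infty$,
$$u(x,t)\ge\Big(F-2\delta K-\frac{2\delta}\lambda\sqrt{\pi/2}\Big)t-O(\sqrt t\,\log t).$$
The theorem follows because $1+\sqrt{\pi/2}<\log10$. ∎

## 5. Every dimension: proof of Theorem 3

Let $d\ge2$ and $Q=[-\frac12,\frac12]^d$. Fix $t>0$. As in Step 1, we have $0\le u\le Ft$ and $\Delta u\ge-F$. This no longer gives a pointwise bound on the lattice Laplacian
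$$Dw(x)=\sum_{k=1}^d\big(w(x+e_k)-2w(x)+w(x-e_k)\big).$$
It does give a bound in the mean, and that suffices.

**The lattice Laplacian.** Let $\Gamma$ be the fundamental solution of $\Delta$, and put $\rho=D\Gamma$. The function $\rho$ is locally integrable. Since $\Gamma$ is harmonic away from $0$, Taylor expansion to fourth order gives $\rho(x)=O(|x|^{-d-2})$ at infinity. So $\rho\in L^1(\mathbb R^d)$.

For $w\in C_c^\infty$ we have $w=\Gamma*\Delta w$, and hence
$$Dw=\rho*\Delta w.$$
This identity extends to bounded smooth $w$ with bounded derivatives: apply it to $\chi(\cdot/R)\,w$ for a cutoff $\chi$, and let $R\to\infty$ by dominated convergence.

Take for $w$ a mollification of $u(\cdot,t)$. It is stationary, its derivatives have deterministic bounds, and $\Delta w\ge-F$. The divergence theorem and stationarity give $\mathbf E\int_Q\Delta w=0$. Since $|\Delta w|\le\Delta w+2F$, the periodic function $\mathbf E|\Delta w|$ has integral at most $2F$ over every translate of $Q$. Hence $\int_Q\mathbf E|Dw|\le2F\|\rho\|_1$. Removing the mollification by bounded convergence, we get
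$$\int_Q\mathbf E|Du(x,t)|\,dx\le2F\|\rho\|_1. \tag{9}$$

**The count.** Fix $x\in Q$. Put $H=\lfloor Ft\rfloor$ and $X_i=\lfloor u(x+i,t)\rfloor$ for $i\in\mathbb Z^d$. Let
$$M=M(x)=1+\mathbf E|(DX)_0|\le1+2d+\mathbf E|Du(x,t)|.$$
Let $B=\{1,\dots,n\}^d$, and let $\partial B$ be the set of its $2dn^{d-1}$ outer neighbours.

By the discrete maximum principle, a function $a:B\cup\partial B\to\{0,\dots,H\}$ is determined by its values on $\partial B$ and the integers $(Da)_i$, $i\in B$. Also $\sum_{k\in\mathbb Z}e^{-|k|/M}\le1+2M$. Arguing as in Step 3, with a sum over all such $a$, we find
$$\begin{aligned}
\exp\big(n^d(\lambda\mathbf E f_{0,X_0}-1)\big)
&\le\mathbf E\exp\sum_{i\in B}\Big(\lambda f_{i,X_i}-\frac{|(DX)_i|}M\Big)\\
&\le\beta^{n^d}\sum_a\exp\Big(-\sum_{i\in B}\frac{|(Da)_i|}M\Big)\\
&\le\beta^{n^d}(H+1)^{2dn^{d-1}}(1+2M)^{n^d}.
\end{aligned}$$
Taking $n^d$-th roots and letting $n\to\infty$ gives
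$$\mathbf E f(x,u(x,t))\le\mathbf E f_{0,X_0}\le\lambda^{-1}\log\big(e\beta(1+2M(x))\big).$$
By (9) and the concavity of the logarithm,
$$\int_Q\mathbf E g(x,t)\,dx\le\lambda^{-1}\log\big(e\beta(3+4d+4F\|\rho\|_1)\big)\qquad\text{for every }t>0.$$

Now take expectations in (7) and integrate over a unit cube. Convolution with the heat kernel preserves the mean of the periodic function $\mathbf E g(\cdot,s)$. The theorem follows with $C_d=e\max(3+4d,\,4\|\rho\|_1)$. ∎

## Appendix: the standard facts about (1)

For $d=1$ these facts are also the starting point of [2]; see [1, Lemma 3.2] for existence and uniqueness. We recall the arguments, for every $d$, because $f$ is unbounded.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For each $j$ we have $\sum_i\mathbf P(f_{ij}>|i|)<\infty$. By Borel–Cantelli, almost surely for every $R$ there is an $L$ such that
$$|f|+|f_y|\le L\langle x\rangle\qquad\text{on }\mathbb R^d\times[-R,R].$$

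**Comparison.** Let $v$ be a classical subsolution and $w$ a classical supersolution on $\mathbb R^d\times[0,T]$. Suppose $|v|,|w|\le R$, and $v\le w$ at time $0$. For large $C$, the function
$$\Psi=\exp\big((1+Lt)\langle x\rangle+Ct\big)$$
satisfies $\Psi_t-\Delta\Psi>L\langle x\rangle\Psi$ for $t\le T$.

For $\varepsilon>0$, the function $z=v-w-\varepsilon\Psi$ is negative at time $0$ and for large $|x|$. At a first zero of $z$ we would have $v-w=\varepsilon\Psi$ and
$$0\le z_t-\Delta z\le L\langle x\rangle\,\varepsilon\Psi-\varepsilon(\Psi_t-\Delta\Psi)<0,$$
which is impossible. So $z<0$, and letting $\varepsilon\to0$ gives $v\le w$. In particular, the solution of (1) is unique.

**Existence, Duhamel's formula and stationarity.** Keep only the obstacles with $|i|,|j|\le N$. The nonlinearity is then $C^1$ with compact support. Picard iteration of (7) gives a classical solution $u^N$, which is a measurable function of the obstacle strengths.

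By comparison, $0\le u^{N+1}\le u^N\le Ft$. The limit $u$ is measurable and satisfies (7) by dominated convergence. It is a classical solution by interior parabolic regularity [7].

By uniqueness, shifting the array $(f_{ij})$ in $i$ shifts $u$ in $x$ by the same amount. The law of the array is invariant under these shifts, which proves stationarity.
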